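\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\bB}{\mathbf B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\sB}{\mathscr B}
\newcommand{\AW}{\mathcal{AW}}
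\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Bary}{\mathrm{Bar}}
\newcommand{\tp}{\intercal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[All adapted barycenters of Gaussian processes]{All Adapted Wasserstein Barycenters of Gaussian Processes: Optimal Noise Dimension, Uniqueness and Monge Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all adapted Wasserstein barycenters of $K$ filtered Gaussian processes in $\R^d$ with horizon $T$. Gunasingam, Mattesini, Wiesel and Wong constructed a barycenter driven by $Kd$ Gaussian noise coordinates per period. We show that the optimal number at time $t$ is $\min\{(T-t+1)d,\rho(K,d)\}$, where $\rho(K,d)$ is the largest integer $r$ with $r(r+1)\le Kd(d+1)$ and $2r\le Kd+1$. We also give a necessary and sufficient condition for uniqueness.

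\noindent
If the barycenter is allowed to be non-Gaussian, no additional noise is needed: for all inputs, the multicausal transport problem has a Monge solution. We characterize the inputs that have a naturally filtered barycenter and show that they include an open set of full measure. For $K\ge3$ and $T\ge2$ there is an open set of inputs for which such barycenters exist but none is Gaussian.
\end{abstract}

\maketitle

\section{Introduction and main results}

The Wasserstein barycenter of Agueh and Carlier \cite{AC} averages probability measures by means of optimal transport. For stochastic processes one uses the adapted Wasserstein distance, whose couplings respect filtrations. Laws on path space are not complete for this distance. Their completion is the space $\FP_2$ of filtered processes, in which barycenters always exist \cite{BBP}. Acciaio, Kr\v sek and Pammer \cite{AKP} obtain them from multicausal couplings of the inputs. A barycenter built in this way carries the joint filtration of all the inputs, and it is natural to ask how much of this information is needed.

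\medskip
For Gaussian inputs the problem was studied by Gunasingam, Mattesini, Wiesel and Wong \cite{GMWW}, using the distance formulas of \cite{ABGHP,GW}. Their main theorem \cite[Theorem 3.2]{GMWW} gives a Gaussian barycenter of $K$ processes in $\R^d$ that is driven by $Kd$ noise coordinates per period. They reduce the value to classical Bures--Wasserstein problems, give a sufficient condition for uniqueness, and show that $d$ Gaussian coordinates suffice exactly under a \emph{common-noise criterion}, which can fail.

\medskip
In this paper we find the exact number of coordinates that a Gaussian barycenter may require, which is of order $\sqrt K\,d$ for long horizons. We then show that the enlargement of the noise is caused only by the Gaussian ansatz. For arbitrary inputs there is an optimal coupling in which all $K$ noises are invertible functions of one another. For almost all inputs there is a barycenter whose filtration is generated by its own path. These results rest on a description of the whole set of barycenters.

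\medskip
We use several earlier ideas. Splitting the adapted cost along martingale increments is in the spirit of the transfer principle of Jiang and Lim \cite{JL}. Barycenters of degenerate Gaussian measures are treated in \cite{DGS,YZ}, and the lower bound on their rank in Proposition~\ref{prop:local} appears in \cite{YZ}. The inequality $r(r+1)\le Kd(d+1)$ is the Barvinok--Pataki bound \cite{Bar,Pat}; see \cite{Bou} for block correlation matrices and \cite{GPW} for its sharpness when $d=1$. Lemma~\ref{lem:quadric} is in substance a special case of the work of Carlini, Catalisano and Geramita \cite{CCG} on quadrics through generic subspaces. We include a short proof based on their incidence count. It is classical that finitely many proper projections do not determine a Gaussian law; see \cite{MP}.

Our main new tool is Theorem~\ref{thm:graph}, which says that such projections are typically realized by measures on graphs. A related result of Gutmann, Kemperman, Reeds and Shepp \cite{GKRS} realizes finitely many projections of a bounded density by a two-valued density. Our proof borrows the combination of localized plane waves and Baire category from convex integration, as in \cite{DS}.

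\subsection{Statement of the main results}
Fix a horizon $T$, a dimension $d$, an integer $K\ge2$, and weights $\lambda_k>0$ with $\sum_k\lambda_k=1$. Let $\mathscr L(T,d)$ be the space of block lower-triangular $Td\times Td$ matrices with $d\times d$ blocks. The inputs are the filtered Gaussian processes $\bX^1,\dots,\bX^K$ given by
\[
X^k=a^k+\sum_{t=1}^TL^k_{\cdot,t}\,\epsilon_t,\qquad a^k\in\R^{Td},\quad L^k\in\mathscr L(T,d).
\]
Here $L^k_{\cdot,t}$ is the $t$-th block column, $\epsilon$ is the canonical $d$-dimensional Gaussian white noise, and the filtration is that of $\epsilon$. A \emph{barycenter} is a solution of
\begin{equation}\label{eq:bary}
\inf_{\bY\in\FP_2}\sum_{k=1}^K\lambda_k\AW_2^2(\bX^k,\bY).
\end{equation}
Put $\bar a=\sum_k\lambda_ka^k$. Let $\rho(K,d)$ be the largest integer $r$ such that
\begin{equation}\label{eq:rho}
r(r+1)\le Kd(d+1)\qquad\text{and}\qquad 2r\le Kd+1 .
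\end{equation}
Thus $\rho(2,d)=d$, $\rho(3,d)=\lceil 3d/2\rceil$, $\rho(4,d)=2d$, and $d\le\rho(K,d)<\sqrt K(d+\frac12)$. Our results are the following.

\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{thm:all} describes every barycenter through finitely many projections of its conditional innovation laws. By Theorem~\ref{thm:unique}, the barycenter is unique if and only if, for each $t$, every Bures--Wasserstein barycenter of the matrices $L^k_{\cdot,t}(L^k_{\cdot,t})^\tp$ has rank $\max_k\rank L^k_{\cdot,t}$. Otherwise there are infinitely many non-Gaussian barycenters.

\item Theorem~\ref{thm:noise} replaces the $Kd$ noise coordinates of \cite{GMWW} by
\[
r_t:=\min\{(T-t+1)d,\ \rho(K,d)\}
\]
coordinates at time $t$. For all $K,d,T$ and all weights, there is a nonempty open set of inputs on which none of the numbers $r_t$ can be lowered.

\item Theorem~\ref{thm:monge} shows that, for all inputs, some barycenter has the form
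\[
Y=\bar a+\sum_{t=1}^T\sum_{k=1}^K\lambda_kL^k_{\cdot,t}\Psi^k_t(\epsilon_t),
\]
where the $\Psi^k_t$ are measurable automorphisms of $(\R^d,\cN(0,I_d))$. The common-noise criterion of \cite{GMWW} describes when they can be chosen linear.

\item Theorem~\ref{thm:natural} gives a necessary and sufficient condition for the existence of a naturally filtered barycenter. It holds on an open set of inputs of full measure. For regular inputs satisfying it, naturally filtered barycenters are dense among all barycenters.
\end{enumerate}

\subsection{Open questions}
\begin{enumerate}
\item \emph{Regularity.} The maps $\Psi^k_t$ come from Baire's theorem, and we prove only that they are measurable. Can they be chosen piecewise continuous?
\item \emph{Non-Gaussian inputs.} Corollary~\ref{cor:reduction} holds for arbitrary independent innovations, but Monge solutions may then fail to exist (Example~\ref{ex:three}). For which innovation laws does Theorem~\ref{thm:monge} remain true?
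\end{enumerate}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} reduces \eqref{eq:bary} to static problems. Section~\ref{sec:all} describes their solutions and settles uniqueness. Section~\ref{sec:noise} determines the Gaussian noise dimension. Section~\ref{sec:monge} constructs Monge and naturally filtered barycenters, and Section~\ref{sec:examples} gives two examples.

\section{Notation and preliminary results}\label{sec:prelim}

We write $x=(x_1,\dots,x_T)\in\R^{Td}$ with $x_t\in\R^d$, and set
\[
H_t=\{x\in\R^{Td}:x_s=0\text{ for }s<t\},\qquad\dim H_t=(T-t+1)d.
\]
The orthogonal projection onto a subspace $V$ is $\Pi_V$, and $\cW_2$ is the classical Wasserstein distance. Open sets and null sets of inputs refer to $(L^1,\dots,L^K)\in\mathscr L(T,d)^K$. The inputs are \emph{regular} if every $L^k_{\cdot,t}$ has rank $d$.

\subsection{Adapted Wasserstein distance and innovations}
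A filtered process $\bY$ consists of a probability space, a filtration $(\cF^\bY_t)_{t=1}^T$, and an adapted square-integrable $\R^d$-valued process $Y$. We take $\cF_0^\bY$ to be trivial. A coupling of the probability spaces of $\bX$ and $\bY$ is \emph{bicausal} if, for all $t$, $\cF^\bX_T$ and $\cF^\bY_t$ are conditionally independent given $\cF^\bX_t$, and the same holds with $\bX$ and $\bY$ exchanged. Then $\AW_2^2(\bX,\bY)$ is the infimum of $\E\|X-Y\|^2$ over bicausal couplings, and $\FP_2$ is obtained by identifying processes at distance zero.

An element of $\FP_2$ is \emph{naturally filtered} if it has a representative with $\cF^\bY_t=\sigma(Y_1,\dots,Y_t)$ up to null sets for all $t$. These elements form the dense subspace $\cP_2(\R^{Td})$ of $\FP_2$ \cite[Theorem 1.2]{BBP}.

The \emph{innovations} of $\bY$ and their conditional laws are
\[
\Delta_tY=\E[Y\mid\cF^\bY_t]-\E[Y\mid\cF^\bY_{t-1}]\in H_t,\qquad \nu^\bY_t=\cL(\Delta_tY\mid\cF^\bY_{t-1}).
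\]
Under a bicausal coupling put $\cG_t=\cF^\bX_t\otimes\cF^\bY_t$. Conditioning an $\cF_T^\bY$-measurable variable on $\cG_t$ is the same as conditioning it on $\cF^\bY_t$, and likewise for $\bX$. Hence $\Delta_tX-\Delta_tY$ is a martingale difference for $(\cG_t)$, and
\begin{equation}\label{eq:orth}
\E\|X-Y\|^2=\|\E X-\E Y\|^2+\sum_{t=1}^T\E\|\Delta_tX-\Delta_tY\|^2 .
\end{equation}

We say that $\bX$ has \emph{independent innovations} if it is defined on a product $\prod_t(\Omega_t,\mathbb P_t)$ of Polish probability spaces with the coordinate filtration, and $X=a+\sum_tf_t(\omega_t)$ with $f_t:\Omega_t\to H_t$ centered. The laws $\mu_t$ of the $f_t$ can be any centered elements of $\cP_2(H_t)$. If $\omega_t\sim\cN(0,I_{r_t})$ and the $f_t$ are linear, we call $\bX$ \emph{linear Gaussian with noise dimensions} $(r_t)$. The inputs have noise dimensions $d$, and the ensemble processes of \cite{GMWW} have noise dimensions $Kd$.

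\begin{proposition}[Distance to an arbitrary process]\label{prop:dist}
If $\bX$ has mean $a$ and independent innovations with laws $\mu_t$, then for every filtered process $\bY$,
\[
\AW_2^2(\bX,\bY)=\|a-\E Y\|^2+\sum_{t=1}^T\E\,\cW_2^2(\mu_t,\nu^\bY_t).
\]
\end{proposition}

\begin{proof}
Under a bicausal coupling, the conditional laws of $\Delta_tX$ and $\Delta_tY$ given $\cG_{t-1}$ are $\mu_t$ and $\nu_t^\bY$. So \eqref{eq:orth} gives the lower bound.

For the upper bound, select an optimal coupling of $\mu_t$ and $\nu$ measurably in $\nu$ \cite[Corollary 5.22]{Vil}. Disintegrate it with respect to its second coordinate, and compose with the conditional law of $\omega_t$ given $f_t(\omega_t)$. This gives a Borel kernel $\kappa_t(\nu,y;d\omega_t)$ such that, under $\nu(dy)\kappa_t(\nu,y;d\omega_t)$, the variable $\omega_t$ has law $\mathbb P_t$ and $(f_t(\omega_t),y)$ is an optimal coupling.

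Given a sample point of $\bY$, draw $\omega_1,\dots,\omega_T$ independently with laws $\kappa_t(\nu^\bY_t,\Delta_tY;\cdot)$. The conditional law of $(\omega_1,\dots,\omega_t)$ is $\cF_t^\bY$-measurable, so $\cF^\bY_T$ and $\cF^\bX_t$ are conditionally independent given $\cF^\bY_t$. It follows that the law of $(\Delta_tY,\omega_t)$ given $\cG_{t-1}$ is $\nu^\bY_t(dy)\kappa_t(\nu_t^\bY,y;d\omega_t)$. In particular, $\omega_t$ has law $\mathbb P_t$ and is independent of $\cG_{t-1}$. Thus $\omega$ has the right law and $(\omega_{t+1},\dots,\omega_T)$ is independent of $\cG_t$, which is the other causality condition. By \eqref{eq:orth}, this coupling attains the lower bound.
\end{proof}

\begin{corollary}[Reduction to static barycenters]\label{cor:reduction}
Let $\bX^1,\dots,\bX^K$ be any processes with means $a^k$ and independent innovations with laws $\mu_t^k$. Let $\Bary_t$ be the set of minimizers of $\nu\mapsto\sum_k\lambda_k\cW_2^2(\mu^k_t,\nu)$ on $\cP_2(\R^{Td})$. Then $\bY$ is a barycenter if and only if $\E Y=\bar a$ and $\nu_t^\bY\in\Bary_t$ almost surely for every $t$.
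\end{corollary}

\begin{proof}
By Proposition~\ref{prop:dist}, the objective equals
\[
\sum_k\lambda_k\|a^k-\E Y\|^2+\sum_t\E\sum_k\lambda_k\cW_2^2(\mu_t^k,\nu_t^\bY).
\]
The sets $\Bary_t$ are nonempty \cite{AC}. Their elements are centered and carried by $H_t$, since otherwise centering or projecting would lower the cost. Hence a process with independent innovations minimizes all terms simultaneously, and the claim follows.
\end{proof}

\subsection{Measures with prescribed projections}
Let $W$ be a Euclidean space, $\gamma$ a centered nondegenerate Gaussian measure on $W$, and $V^1,\dots,V^K$ subspaces spanning $W$. Define
\[
\cM(\gamma;V^1,\dots,V^K)=\{\nu\in\cP(W):(\Pi_{V^k})_\#\nu=(\Pi_{V^k})_\#\gamma\text{ for all }k\}.
\]
This set is weakly closed. Since $\|z\|\le C\sum_k\|\Pi_{V^k}z\|$, its elements have uniformly bounded fourth moments. Hence it is compact for $\cW_2$, and on it $\cW_2$ metrizes weak convergence.

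We will often use the following observation. Suppose that $W\subset\R^N$, that $B$ is a matrix with $N$ rows, and that $V=\Pi_W\Img B$. Then $z\mapsto B^\tp z$ and $z\mapsto\Pi_Vz$ have the same kernel in $W$, so on $W$ each is a linear function of the other.

\section{The set of adapted barycenters}\label{sec:all}

We return to Gaussian inputs, for which $\mu^k_t=\cN(0,A^k_t)$ with $A^k_t=L^k_{\cdot,t}(L^k_{\cdot,t})^\tp$. Let $\sB_t$ be the set of \emph{Bures--Wasserstein barycenters} of $A^1_t,\dots,A^K_t$, that is, of positive semidefinite $\Sigma$ minimizing $\sum_k\lambda_k\cW_2^2(\mu_t^k,\cN(0,\Sigma))$. Lemma~\ref{lem:lift} shows that $\sB_t$ is nonempty and convex. Fix $\Sigma_t^\circ\in\sB_t$ of maximal rank, and put
\[
W_t=\Img\Sigma^\circ_t,\qquad V^k_t=\Pi_{W_t}\Img L^k_{\cdot,t}.
\]
By convexity, $W_t$ contains the range of every element of $\sB_t$, so these spaces do not depend on the choice of $\Sigma_t^\circ$.

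\subsection{The local problem}
Fix $t$ and omit it from the notation. Write
\[
B^k=L^k_{\cdot,t},\qquad\bB=[\lambda_1B^1\ \cdots\ \lambda_KB^K],\qquad c=\sum_k\lambda_k\tr A^k.
\]
Let $\mathscr P$ be the compact convex set of positive semidefinite $Kd\times Kd$ matrices whose diagonal blocks are $I_d$. Put
\begin{equation}\label{eq:sdp}
v(\bB)=\max_{P\in\mathscr P}\tr(\bB P\bB^\tp),
\end{equation}
and let $\mathscr P^\star$ be the set of maximizers. Let $\Gamma$ be the set of laws of vectors $\xi=(\xi^1,\dots,\xi^K)$ with $\xi^k\sim\cN(0,I_d)$ for all $k$ and $\Cov\xi\in\mathscr P^\star$. The next lemma is the standard multimarginal formulation; compare \cite{AC} and \cite[Theorem 3.3]{GMWW}.

\begin{lemma}\label{lem:lift}
The minimum of $\sum_k\lambda_k\cW_2^2(\mu^k,\cdot)$ is $c-v(\bB)$. Moreover,
\[
\Bary=\bB_\#\Gamma,\qquad \sB=\bB\mathscr P^\star\bB^\tp=\{\Sigma:\cN(0,\Sigma)\in\Bary\}=\{\Cov\nu:\nu\in\Bary\}.
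\]
For every open set $\mathscr O$ of matrices, the set of $\bB$ with $\sB\subset\mathscr O$ is open.
\end{lemma}

\begin{proof}
If $\xi^k\sim\cN(0,I_d)$ for all $k$ and $Z$ is square integrable, then
\[
\sum_k\lambda_k\E\|B^k\xi^k-Z\|^2=c-\E\|\bB\xi\|^2+\E\|Z-\bB\xi\|^2\ge c-v(\bB).
\]
Equality holds exactly when $\cL(\xi)\in\Gamma$ and $Z=\bB\xi$. For any $\nu$, gluing gives such variables with $Z\sim\nu$ and with left-hand side $\sum_k\lambda_k\cW_2^2(\mu^k,\nu)$. This proves the value formula and $\Bary=\bB_\#\Gamma$. The descriptions of $\sB$ follow because $\cN(0,P)\in\Gamma$ for $P\in\mathscr P^\star$.

Finally, if $\bB_j\to\bB$ and $P_j$ is optimal for $\bB_j$, then a subsequence of $(P_j)$ converges to an optimizer for $\bB$. This gives the last assertion.
\end{proof}

Choose $P^\circ\in\mathscr P^\star$ of maximal rank and put $E=\Img P^\circ$. By convexity, $E$ contains the range of every element of $\mathscr P^\star$, and so $W=\bB E$. Let $E^k$ be the projection onto $E$ of the $k$-th coordinate block of $\R^{Kd}$. The $E^k$ span $E$. The map $\xi\mapsto\xi^k$ sends $E$ onto $\R^d$, because the $k$-th diagonal block of $P^\circ$ is $I_d$. Hence $\dim E^k=d$.

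\begin{proposition}[Local solutions]\label{prop:local}
The spaces $V^k$ span $W$, and $\dim V^k=\rank B^k$. Furthermore,
\[
\Gamma=\cM(\cN(0,P^\circ);E^1,\dots,E^K),\qquad \Bary=\cM(\cN(0,\Sigma^\circ);V^1,\dots,V^K).
\]
\end{proposition}

\begin{proof}
{\sc Step 1} (optimal couplings). Every element of $\Gamma$ is carried by $E$. Conversely, suppose that a law on $E$ has standard Gaussian blocks, and let $P$ be its covariance. Since $P^\circ$ is positive definite on $E$, we have $P^\circ+\tau(P^\circ-P)\in\mathscr P$ for small $\tau>0$. Optimality of $P^\circ$ then forces $P\in\mathscr P^\star$. This proves the formula for $\Gamma$.

\medskip
{\sc Step 2} (duality). The identity matrix is strictly feasible in \eqref{eq:sdp}. By semidefinite duality (see \cite[Section 5.9]{BV} or \cite[Proposition 5.2]{GMWW}), there are symmetric $d\times d$ matrices $D^k$ such that
\[
S:=\diag(\lambda_1D^1,\dots,\lambda_KD^K)-\bB^\tp\bB\succeq0,\qquad SP^\circ=0.
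\]
The diagonal blocks of the first relation and the block rows of the second give
\begin{equation}\label{eq:kkt}
\ker D^k\subset\ker B^k,\qquad (B^k)^\tp\bB\xi=D^k\xi^k\quad(\xi\in E).
\end{equation}
Let $R^k=B^k(D^k)^\dagger(B^k)^\tp$, where $\dagger$ denotes the Moore--Penrose inverse. By \eqref{eq:kkt},
\begin{equation}\label{eq:R}
R^k\bB\xi=B^k\xi^k\quad(\xi\in E),\qquad\text{and hence}\qquad\sum_k\lambda_kR^kz=z\quad(z\in W).
\end{equation}
On $W$, both $R^kz$ and $\langle z,R^kz\rangle$ depend only on $(B^k)^\tp z$, that is, only on $\Pi_{V^k}z$. So the second identity in \eqref{eq:R} shows that the $V^k$ span $W$. The first shows that $R^kW=\Img B^k$, whence $\dim V^k\ge\rank B^k$. The reverse inequality is clear.

\medskip
{\sc Step 3} (barycenters). By Lemma~\ref{lem:lift} and \eqref{eq:kkt}, every $\nu\in\Bary$ is carried by $W$, and its image under $(B^k)^\tp$ is $\cN(0,(D^k)^2)$. This applies in particular to $\cN(0,\Sigma^\circ)$. Hence $\Bary\subset\cM:=\cM(\cN(0,\Sigma^\circ);V^1,\dots,V^K)$.

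Conversely, let $\nu\in\cM$. By \eqref{eq:R}, $R^k_\#\nu=R^k_\#\cN(0,\Sigma^\circ)=\mu^k$, and for $z\in W$,
\[
\sum_k\lambda_k\|R^kz-z\|^2=\sum_k\lambda_k\|R^kz\|^2-\|z\|^2=\sum_k\lambda_k\bigl(\|R^kz\|^2-\langle z,R^kz\rangle\bigr).
\]
The $k$-th term on the right is a function of $\Pi_{V^k}z$. The integral with respect to $\nu$ therefore equals the integral with respect to $\cN(0,\Sigma^\circ)$, which is $c-\tr\Sigma^\circ=c-v(\bB)$. Thus $\nu\in\Bary$.
\end{proof}

\subsection{Classification and uniqueness}

\begin{theorem}[All barycenters]\label{thm:all}
A filtered process $\bY$ solves \eqref{eq:bary} if and only if $\E Y=\bar a$ and, for every $t$, the following hold:
\begin{enumerate}[label=(\roman*)]
\item $\Delta_tY\in W_t$ almost surely;
\item for every $k$, the vector $(L^k_{\cdot,t})^\tp\Delta_tY$ is independent of $\cF^\bY_{t-1}$ and has law $\cN\bigl(0,(L^k_{\cdot,t})^\tp\Sigma_t^\circ L^k_{\cdot,t}\bigr)$.
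\end{enumerate}
\end{theorem}

\begin{proof}
Combine Corollary~\ref{cor:reduction} with Proposition~\ref{prop:local}.
\end{proof}

\begin{theorem}[Uniqueness]\label{thm:unique}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the barycenter is unique in $\FP_2$;
\item every barycenter has a Gaussian law on path space;
\item $\dim W_t=\max_k\rank L^k_{\cdot,t}$ for every $t$.
\end{enumerate}
If they fail, there are infinitely many barycenters with distinct non-Gaussian laws.
\end{theorem}

\begin{proof}
Suppose that (iii) holds. By Proposition~\ref{prop:local}, for each $t$ some $V_t^k$ equals $W_t$, so $\Bary_t=\{\cN(0,\Sigma_t^\circ)\}$. By Corollary~\ref{cor:reduction} and Proposition~\ref{prop:dist}, every barycenter is at distance zero from the linear Gaussian process with mean $\bar a$ and these innovation laws. This gives (i) and (ii).

If (iii) fails at time $t$, then every $V^k_t$ is a proper subspace of $W_t$. Choose nonzero $w_k\in W_t$ orthogonal to $V_t^k$ and a nonzero $\varphi\in C_c^\infty(W_t)$. Let $f$ be the density of $\cN(0,\Sigma^\circ_t)$ on $W_t$. The function $\eta=\partial_{w_1}\cdots\partial_{w_K}\varphi$ is nonzero, and its Fourier transform vanishes on each $V_t^k$. For small $\tau>0$, the function $f+\tau\eta$ is therefore the density of an element of $\Bary_t$. It is not Gaussian, since it agrees with $f$ outside a compact set.

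Use this law at time $t$ and independent Gaussian innovations at the other times. The path law of the resulting barycenter is the convolution of $f+\tau\eta$ with a fixed Gaussian law. Dividing characteristic functions shows that these path laws are distinct and non-Gaussian. So (i) and (ii) fail.
\end{proof}

\subsection{Generic inputs}

\begin{proposition}\label{prop:generic}
For almost all inputs, each $\sB_t$ is a singleton. On an open set of inputs of full measure, the $(t,t)$-block of every $\Sigma\in\sB_t$ is invertible for every $t$.
\end{proposition}

\begin{proof}
Fix $t$, so that $\bB$ ranges over $H_t^{Kd}$. The function $v$ is convex, hence differentiable almost everywhere. If $P$ is optimal for $\bB$, then $\bB'\mapsto\tr(\bB'P\bB'^\tp)$ touches $v$ from below at $\bB$. At a point of differentiability this gives $\nabla v(\bB)=2\bB P$, so $\bB P\bB^\tp$ does not depend on $P\in\mathscr P^\star$.

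Let $\mathscr G$ be the set of $\bB$ for which all elements of $\sB_t$ have an invertible $(t,t)$-block. It is open by Lemma~\ref{lem:lift}. For almost every $\bB$ we have $\sB_t=\{\Sigma\}$ with $\rank\Sigma\ge\rank B^1=d$. If $O$ is an orthogonal transformation of $H_t$, then replacing $\bB$ by $O\bB$ replaces $\Sigma$ by $O\Sigma O^\tp$. For Haar-almost every $O$, the map $x\mapsto x_t$ sends $O\Img\Sigma$ onto $\R^d$, so that $O\bB\in\mathscr G$. By Fubini's theorem and the rotation invariance of Lebesgue measure, $\mathscr G$ has full measure.
\end{proof}

Thus almost all inputs have exactly one linear Gaussian barycenter in $\FP_2$. By Theorem~\ref{thm:unique}, for almost all inputs it is the only barycenter if and only if it can be driven by $d$ noise coordinates, that is, if and only if the common-noise criterion of \cite[Theorem 4.3]{GMWW} holds.

\section{The optimal Gaussian noise dimension}\label{sec:noise}

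Call a tuple $C^1,\dots,C^K\in\R^{r\times d}$ \emph{rigid} if the only symmetric $r\times r$ matrix $Q$ with $(C^k)^\tp QC^k=0$ for all $k$ is $Q=0$. Equivalently, no nonzero quadratic form vanishes on all the spaces $\Img C^k$.

\begin{lemma}[Compare \cite{CCG}]\label{lem:quadric}
Let $r\ge1$. A rigid tuple exists if and only if $r\le\rho(K,d)$.
\end{lemma}

\begin{proof}
{\sc Step 1} (necessity). Counting equations and unknowns gives the first inequality in \eqref{eq:rho}. Suppose that the second fails, so that $2r\ge Kd+2$. If $K\ge4$, then
\[
r(r+1)>\tfrac{Kd}2\bigl(\tfrac{Kd}2+2\bigr)\ge Kd(d+1),
\]
which has been excluded. For $K\le3$, let $N_k$ be the space of linear forms vanishing on $\Img C^k$. Then $\dim N_k\ge r-d>0$. If $K=2$, the product of nonzero forms from $N_1$ and $N_2$ contradicts rigidity.

Let $K=3$. If two of the $N_k$ share a nonzero form, its product with a nonzero form from the third contradicts rigidity. So assume that the $N_k$ intersect pairwise trivially. The triples in $N_1\times N_2\times N_3$ with sum zero form a space of dimension at least $3(r-d)-r\ge2$. Take two independent triples $(\alpha_1,\alpha_2,\alpha_3)$ and $(\beta_1,\beta_2,\beta_3)$ in it. Since the pairwise intersections are trivial, $\alpha_1,\beta_1,\alpha_2,\beta_2$ are linearly independent. So the form $\alpha_1\beta_2-\beta_1\alpha_2$ is nonzero. It vanishes on $\Img C^1$ and $\Img C^2$. It also vanishes on $\Img C^3$, where $\alpha_2=-\alpha_1$ and $\beta_2=-\beta_1$. This contradicts rigidity.

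\medskip
{\sc Step 2} (a dimension count). Assume \eqref{eq:rho}. The symmetric matrices of rank $s$, $1\le s\le r$, form a manifold of dimension $e(s)=sr-s(s-1)/2$. Fix such a matrix $Q$. In a suitable basis $Q=\diag(J,0)$ with $J$ invertible of size $s$. The equation $C^\tp QC=0$ then reads $X^\tp JX=0$, where $X\in\R^{s\times d}$ consists of the first $s$ rows of $C$. The columns of $X$ span a totally isotropic subspace, so $j=\rank X$ is at most $j^*:=\min\{d,\lfloor s/2\rfloor\}$.

The map $X'\mapsto X'^\tp JX'$ is a submersion from injective $s\times j$ matrices to symmetric $j\times j$ matrices. So $j$ independent columns of $X$ depend on at most $sj-j(j+1)/2$ parameters. The other columns lie in their span and depend on $j(d-j)$ parameters. The solutions with $\rank X=j$ therefore have codimension at least
\[
b(s,j)=(s-j)(d-j)+j(j+1)/2
\]
in $\R^{r\times d}$. For $j<j^*$ we have $b(s,j+1)-b(s,j)=3j+2-s-d<0$. Hence the set of all solutions has codimension at least $b(s,j^*)$.

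Consider the semialgebraic set of all $(Q,C^1,\dots,C^K)$ with $\rank Q=s$, $\|Q\|_{\mathrm F}=1$ and $(C^k)^\tp QC^k=0$ for all $k$. Its dimension is at most $e(s)-1+Krd-Kb(s,j^*)$. Suppose that
\begin{equation}\label{eq:count}
Kb(s,j^*)\ge e(s)\qquad(1\le s\le r).
\end{equation}
Then the projections of these sets to $(\R^{r\times d})^K$ have dimension less than $Krd$, and almost every tuple is rigid.

\medskip
{\sc Step 3} (proof of \eqref{eq:count}). If $s\ge2d$, then $b(s,j^*)=d(d+1)/2$ and $e(s)\le r(r+1)/2$, so \eqref{eq:rho} suffices. Otherwise let $i=\lceil s/2\rceil\in\{1,\dots,d\}$. For either parity of $s$,
\[
b(s,j^*)=\tfrac12\,i(2d-i+1),\qquad e(s)\le e(2i)=i(2r-2i+1).
\]
So it is enough to show that $K(2d-i+1)+4i\ge4r+2$. The left-hand side is affine in $i$, so we check the endpoints. At $i=1$ the inequality is $2r\le Kd+1$. At $i=d$ the left-hand side is the integer
\[
K(d+1)+4d\ge4\sqrt{Kd(d+1)}\ge4\sqrt{r(r+1)}>4r+1.\qedhere
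\]
\end{proof}

\begin{theorem}[Optimal noise dimension]\label{thm:noise}
Let $r_t=\min\{(T-t+1)d,\rho(K,d)\}$.
\begin{enumerate}[label=(\roman*)]
\item For all inputs there is a linear Gaussian barycenter with noise dimensions $(r_t)$.
\item For any given weights there is a nonempty open set of inputs on which every barycenter $\bY$, Gaussian or not, satisfies
\[
\rank\Cov(\Delta_tY\mid\cF^\bY_{t-1})\ge r_t\quad\text{almost surely, for every }t.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $t$ and take $\Sigma\in\sB_t$ of minimal rank $r$. We may assume that $r\ge1$. Write $\Sigma=FF^\tp$, where $F\in\R^{Td\times r}$ is injective. Since $\Img F\subset W_t\subset H_t$, we have $r\le(T-t+1)d$.

We claim that the tuple $C^k=F^\tp B^k$ is rigid. Otherwise there is a nonzero symmetric $Q$ with $(C^k)^\tp QC^k=0$ for all $k$. After multiplication by a scalar, its smallest eigenvalue is $-1$. Then $\Sigma'=F(I+Q)F^\tp$ is positive semidefinite, has range in $W_t$, and has rank less than $r$. Moreover $(B^k)^\tp\Sigma'B^k=(B^k)^\tp\Sigma B^k$ for all $k$. By Proposition~\ref{prop:local}, $\Sigma'\in\sB_t$, which contradicts minimality.

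Lemma~\ref{lem:quadric} now gives $r\le r_t$. Append zero columns to $F$ to obtain $F_t\in\R^{Td\times r_t}$. By Corollary~\ref{cor:reduction}, the process $\bar a+\sum_tF_t\zeta_t$, with independent $\zeta_t\sim\cN(0,I_{r_t})$, is a barycenter.

\medskip
(ii) The block columns at different times can be chosen independently. So fix $t$, put $r=r_t\ge d$, and identify $\R^r$ with a subspace of $H_t$. Take a rigid tuple $C^1,\dots,C^K\in\R^{r\times d}$. The matrix $M=\sum_k\lambda_kC^k(C^k)^\tp$ is invertible, since a nonzero $x\in\ker M$ would give the form $Q=xx^\tp$. Replacing $C^k$ by $M^{-1/2}C^k$ preserves rigidity, so we may assume that $M=I_r$.

Write $C^k=O^kS^k$, where $S^k=((C^k)^\tp C^k)^{1/2}$ and $O^k\in\R^{r\times d}$ has orthonormal columns. Define the input columns by $B^k=C^kS^k$, so that $\Img B^k=\Img C^k$. The matrix $[\sqrt{\lambda_1}C^1\ \cdots\ \sqrt{\lambda_K}C^K]$ has orthonormal rows. Hence every coupling of standard Gaussian vectors $\xi^k$ satisfies
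\[
\E\|\bB\xi\|^2\le\sum_k\lambda_k\E\|S^k\xi^k\|^2=\tr M=r.
\]
For $G\sim\cN(0,I_r)$ and $\xi^k=(O^k)^\tp G$ we have $\bB\xi=MG=G$, which gives equality. Thus $I_r\in\sB_t$.

Any $\Sigma\in\sB_t$ has range in $\Img\bB=\R^r$. By Proposition~\ref{prop:local}, it satisfies $(B^k)^\tp(\Sigma-I_r)B^k=0$ for all $k$. Rigidity gives $\sB_t=\{I_r\}$.

Having rank at least $r$ is an open condition. By Lemma~\ref{lem:lift}, it holds for all elements of $\sB_t$ at all nearby inputs. Finally, $\Cov(\Delta_tY\mid\cF_{t-1}^\bY)\in\sB_t$ almost surely for every barycenter, by Corollary~\ref{cor:reduction} and Lemma~\ref{lem:lift}.
\end{proof}

In particular, $d$ Gaussian coordinates suffice for all inputs if and only if $K=2$ or $T=1$. In all other cases $r_1>d$, and Theorem~\ref{thm:unique} shows that uniqueness fails on a nonempty open set of inputs.

\section{Barycenters without additional noise}\label{sec:monge}

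\subsection{Graphs with Gaussian projections}
A measure $\nu$ on a Euclidean space $W$ is a \emph{graph over} a subspace $U$ if there is a Borel map $g:U\to W$ with $z=g(\Pi_Uz)$ for $\nu$-almost every $z$.

\begin{theorem}[Typical measures are graphs]\label{thm:graph}
Let $\cM=\cM(\gamma;V^1,\dots,V^K)$ be as in Section~\ref{sec:prelim}, and let $U\subset W$ be a subspace. If $U\subsetneq V^k$ for some $k$, then no element of $\cM$ is a graph over $U$. Otherwise the graphs over $U$ form a dense $G_\delta$ subset of $\cM$.
\end{theorem}

\begin{proof}
If $U\subsetneq V^k$, then under any $\nu\in\cM$ the vector $\Pi_{V^k}z$ is a nondegenerate Gaussian vector in $V^k$. It is therefore not a function of $\Pi_Uz$.

Assume now that $U$ is not a proper subspace of any $V^k$. The case $U=W$ is trivial. So let $U\ne W$, and note that $U\neq\{0\}$ because the $V^k$ span $W$. Write $z=u+y$ with $u\in U$ and $y\in U^\perp$.

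\medskip
{\sc Step 1} (reduction to an approximation). Define
\[
J(\nu)=\inf_g\int\min\{1,\|z-g(u)\|\}\,\nu(dz).
\]
By Lusin's theorem, the infimum is the same over Borel maps and over continuous maps $g:U\to W$. Hence $J$ is upper semicontinuous. We have $J(\nu)=0$ exactly when $\nu$ is a graph over $U$, because convergence in probability gives an almost surely convergent subsequence. By Baire's theorem, it suffices to show that the open set $\{J<4\delta\}$ is dense in $\cM$ for each $\delta\in(0,1)$.

Let $Z\sim\nu\in\cM$ and $G\sim\gamma$ be independent. The law of $\sqrt{1-\tau}\,Z+\sqrt\tau\,G$ belongs to $\cM$, has a continuous strictly positive density, and tends to $\nu$ as $\tau\downarrow0$. It is therefore enough to approximate an element of $\cM$ with such a density $f$.

\medskip
{\sc Step 2} (an oscillating profile). Take a lower Riemann sum of $f$ on a fine product grid in a large cube, and smooth the indicators of the cells. This gives finitely many probability densities $\alpha_i\in C_c^\infty(U)$ and $\beta_j\in C_c^\infty(U^\perp)$, and numbers $c_{ij}>0$, with the following properties. The $\alpha_i$ have disjoint supports, each $\supp\beta_j$ has diameter at most $\delta$, and
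\[
f_0(z):=f(z)-\sum_{i,j}c_{ij}\alpha_i(u)\beta_j(y)>0\quad\text{for all }z,\qquad\int f_0\le\delta .
\]
Put $c_i=\sum_jc_{ij}$. For each $i$, partition the circle $\R/\mathbb Z$ into arcs $I_{ij}$ of lengths $c_{ij}/c_i$. Let $\chi_{ij}$ be the convolution of the indicator of $I_{ij}$ with a fixed smooth probability density. We choose this density so concentrated that
\[
\sum_{i,j}c_i\int_{(\R/\mathbb Z)\setminus I_{ij}}\chi_{ij}\le\delta.
\]
The functions $\psi_{ij}=\chi_{ij}-c_{ij}/c_i$ have mean zero and satisfy $\sum_j\psi_{ij}=0$.

\medskip
{\sc Step 3} (preserving the projections exactly). Let $\mathcal K=\{k:V^k\ne U\}$ and $p=|\mathcal K|\ge1$. For $k\in\mathcal K$, the space $U\cap V^k$ is a proper subspace of $U$. So we can choose $\ell\in U$ outside $\bigcup_{k\in\mathcal K}V^k$, and then vectors $w_k\perp V^k$ with $\langle w_k,\ell\rangle=1$ for $k\in\mathcal K$.

Let $\phi_{ij}$ be the unique periodic function with mean zero whose $p$-th derivative is $\psi_{ij}$. By linearity, $\sum_j\phi_{ij}=0$. For $N\ge1$ set
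\[
\Theta_N(z)=N^{-p}\sum_{i,j}c_i\,\phi_{ij}(N\langle\ell,u\rangle)\,\alpha_i(u)\beta_j(y),\qquad \eta_N=\Bigl(\prod_{k\in\mathcal K}\partial_{w_k}\Bigr)\Theta_N .
\]
The Fourier transform of $\eta_N$ is a constant multiple of $\widehat\Theta_N(\zeta)\prod_{k\in\mathcal K}\langle w_k,\zeta\rangle$. The product vanishes on $V^k$ for $k\in\mathcal K$. The factor $\widehat\Theta_N$ vanishes on $U$, because $\sum_j\phi_{ij}=0$ gives $\int\Theta_N(u+y)\,dy=0$ for every $u$. Thus $\widehat\eta_N$ vanishes on every $V^k$. In other words, $f+\eta_N$ has the same projections on the $V^k$ as $f$, and in particular has integral one.

We have $\langle\ell,u\rangle=\langle\ell,z\rangle$ and $\langle w_k,\ell\rangle=1$. So, by the Leibniz rule, the leading term of $\eta_N$ is $\sum_{i,j}c_i\psi_{ij}(N\langle\ell,u\rangle)\alpha_i(u)\beta_j(y)$. Therefore
\begin{equation}\label{eq:wave}
f+\eta_N=f_0+\sum_{i,j}c_i\,\chi_{ij}(N\langle\ell,u\rangle)\,\alpha_i(u)\beta_j(y)+e_N,
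\end{equation}
where $\|e_N\|_\infty=O(1/N)$ and $e_N$ is supported in a fixed compact set. On that set $f_0$ is bounded below by a positive constant. For large $N$, the function $f+\eta_N$ is thus the density of some $\nu_N\in\cM$.

\medskip
{\sc Step 4} (conclusion). Since $\ell\ne0$, for integrable $h$ and bounded periodic $\chi$ we have
\[
\int h(z)\chi(N\langle\ell,z\rangle)\,dz\longrightarrow\int h\int_0^1\chi .
\]
By \eqref{eq:wave}, $\nu_N$ converges weakly to $f\,dz$. Fix points $y_j\in\supp\beta_j$. Put $g_N(u)=u+y_j$ if $u\in\supp\alpha_i$ and $N\langle\ell,u\rangle\in I_{ij}$ modulo one, and put $g_N(u)=u$ outside the supports of the $\alpha_i$. On the support of the $(i,j)$-term in \eqref{eq:wave}, we have $\|z-g_N(u)\|\le\delta$ whenever $N\langle\ell,u\rangle\in I_{ij}$. Consequently,
\[
\limsup_{N\to\infty}J(\nu_N)\le\int f_0+\delta+\sum_{i,j}c_i\int_{(\R/\mathbb Z)\setminus I_{ij}}\chi_{ij}\le3\delta.\qedhere
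\]
\end{proof}

\subsection{Monge solutions}
An \emph{automorphism} of $(\R^d,\cN(0,I_d))$ is a measure-preserving Borel map that has a Borel inverse up to null sets.

\begin{theorem}[Nonlinear common noise]\label{thm:monge}
For arbitrary inputs there are automorphisms $\Psi_t^k$ of $(\R^d,\cN(0,I_d))$, with $\Psi^1_t=\mathrm{id}$, such that
\begin{equation}\label{eq:monge}
Y=\bar a+\sum_{t=1}^T\sum_{k=1}^K\lambda_kL^k_{\cdot,t}\Psi^k_t(\epsilon_t)
\end{equation}
defines a barycenter $\bY$ on the filtered probability space of $\bX^1$. For each $k$, the map $\epsilon\mapsto(\Psi^k_t(\epsilon_t))_{t=1}^T$ induces an optimal bicausal coupling of $\bY$ and $\bX^k$.
\end{theorem}

\begin{proof}
Fix $t$. By Proposition~\ref{prop:local}, Theorem~\ref{thm:graph} applies to $\Gamma$. All the $E^k$ have dimension $d$, so none is a proper subspace of another. Intersecting $K$ dense $G_\delta$ sets, we find $\pi_t\in\Gamma$ that is a graph over every $E^k$. Under $\pi_t$, each block $\xi^k$ determines the whole vector $\xi$. Hence $\xi^k=\Psi_t^k(\xi^1)$ for an automorphism $\Psi^k_t$.

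The innovation of \eqref{eq:monge} at time $t$ is independent of the past and has law $\bB_\#\pi_t\in\Bary_t$. By Corollary~\ref{cor:reduction}, $\bY$ is a barycenter.

The stated couplings are bicausal, because under each of them the two filtrations agree up to null sets. By \eqref{eq:orth} and the proof of Lemma~\ref{lem:lift}, the weighted sum of their costs is the value of \eqref{eq:bary}. So each of them is optimal.
\end{proof}

\begin{remark}\label{rem:quadratic}
The joint law of the $K$ noises $(\Psi^k_t(\epsilon_t))_t$ is a Monge solution of the multicausal problem of \cite{AKP}. Step 1 of Proposition~\ref{prop:local} uses only that the objective is linear in $P$. So the same proof gives a Monge solution of the static multimarginal problem with marginals $\cN(0,I_d)$ for every quadratic cost.
\end{remark}

\subsection{Naturally filtered barycenters}
Let
\[
U_t=\Pi_{W_t}\{x\in\R^{Td}:x_s=0\text{ for }s\ne t\}.
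\]
A measure on $W_t$ is a graph over $U_t$ exactly when $z$ is almost surely a function of its block $z_t$.

\begin{theorem}[Naturally filtered barycenters]\label{thm:natural}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A naturally filtered barycenter exists if and only if
\begin{equation}\label{eq:N}
\text{there are no $t$ and $k$ with }U_t\subsetneq V_t^k .
\end{equation}
\item Condition \eqref{eq:N} holds on an open set of inputs of full measure.
\item If $K\ge3$ and $T\ge2$, there is a nonempty open set of inputs for which naturally filtered barycenters exist and none of them has a Gaussian law.
\item If the inputs are regular and satisfy \eqref{eq:N}, then the process \eqref{eq:monge} can be chosen naturally filtered. Moreover, naturally filtered barycenters are then $\AW_2$-dense in the set of all barycenters.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\bY$ be a barycenter with its natural filtration. Then $\Delta_tY$ is a function of $Y_1,\dots,Y_t$, and $Y_t=\E[Y_t\mid\cF^\bY_{t-1}]+(\Delta_tY)_t$. Conditioning on $\cF^\bY_{t-1}$ shows that $\nu^\bY_t$ is almost surely a graph over $U_t$. It also belongs to $\Bary_t$. So Proposition~\ref{prop:local} and Theorem~\ref{thm:graph} give \eqref{eq:N}.

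Conversely, under \eqref{eq:N} each $\Bary_t$ contains graphs over $U_t$. Let $Z^{(1)},\dots,Z^{(T)}$ be any sequence such that the conditional law of $Z^{(t)}$ given its predecessors is always one of finitely many such graphs. For example, the $Z^{(t)}$ may be independent. Put $Y=\bar a+\sum_tZ^{(t)}$, with the filtration generated by the sequence. This is a barycenter by Corollary~\ref{cor:reduction}.

Suppose that $Z^{(1)},\dots,Z^{(t-1)}$ are functions of $Y_1,\dots,Y_{t-1}$. Then $Y_1,\dots,Y_t$ determine both the graph used at time $t$ and the block
\[
Z^{(t)}_t=Y_t-\bar a_t-\sum_{s<t}Z^{(s)}_t.
\]
Hence they determine $Z^{(t)}$. By induction, the barycenter is naturally filtered.

\medskip
(ii) If the $(t,t)$-block of $\Sigma_t^\circ$ is invertible, then $\dim U_t=d\ge\dim V^k_t$. Now apply Proposition~\ref{prop:generic}.

\medskip
(iii) Intersect the open sets in (ii) and in Theorem~\ref{thm:noise}(ii). There, $\Cov(\Delta_1Y)$ has rank at least $r_1>d$ for every barycenter. But for a naturally filtered process with Gaussian law, $\Delta_1Y=\E[Y\mid Y_1]-\E Y$ is an affine function of $Y_1\in\R^d$.

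\medskip
(iv) For regular inputs, all the $V^k_t$ have dimension $d$. By Theorem~\ref{thm:graph}, some $\nu\in\Bary_t$ is a graph over $U_t$ and over every $V_t^k$. Write $\nu=\bB_\#\pi_t$ with $\pi_t\in\Gamma$. By \eqref{eq:kkt}, $D^k$ is invertible and $\xi^k=(D^k)^{-1}(B^k)^\tp\bB\xi$ under $\pi_t$. Thus $\xi^1,\dots,\xi^K$, $\bB\xi$ and $(\bB\xi)_t$ all generate the same $\sigma$-algebra up to null sets. Use this $\pi_t$ in the proof of Theorem~\ref{thm:monge}. The induction in (i) then shows that $Y$ generates the filtration of $\epsilon$.

For density we use the nested representation of \cite[Theorem 3.10]{BBP}, applied to the process of innovations. Put $\mathcal Z_T=H_T$ and $\mathcal Z_t=H_t\times\cP_2(\mathcal Z_{t+1})$, with the $\ell^2$ product metric. For a filtered process $\bY$ put
\[
I_T=\Delta_TY,\qquad I_t=\bigl(\Delta_tY,\cL(I_{t+1}\mid\cF_t^\bY)\bigr).
\]
By that theorem and \eqref{eq:orth}, processes with equal means satisfy
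\[
\AW_2(\bY,\bY')=\cW_2(\cL(I_1),\cL(I_1')).
\]

Let $\cD_T=\Bary_T$, and let $\cD_t$ consist of the laws on $W_t\times\cD_{t+1}$ whose first marginal lies in $\Bary_t$. These sets are compact. If $\bY$ is a barycenter, backward induction gives $\cL(I_t\mid\cF^\bY_{t-1})\in\cD_t$ almost surely. Let $\cD_T'$ consist of the graphs over $U_T$ in $\Bary_T$. Let $\cD'_t$ consist of the laws $(\mathrm{id},\phi)_\#\nu$, where $\nu\in\Bary_t$ is a graph over $U_t$ and $\phi:W_t\to\cD'_{t+1}$ is a Borel map with finite range. Sampling successively shows that each element of $\cD_1'$ equals $\cL(I_1)$ for one of the naturally filtered barycenters constructed in (i).

It remains to prove, by backward induction, that $\cD_t'$ is dense in $\cD_t$. For $t=T$ this is Theorem~\ref{thm:graph}. Let $t<T$, take an element of $\cD_t$, and let $\delta>0$. Move its second coordinate to a finite $\delta$-net of $\cD_{t+1}$ contained in $\cD'_{t+1}$. By Theorem~\ref{thm:graph} and gluing, replace its first marginal by a graph $\nu\in\Bary_t$ over $U_t$ at distance at most $\delta$. Call the resulting law $m$.

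The measure $\nu$ has no atoms, since its projection on $V_t^1\neq\{0\}$ is a nondegenerate Gaussian. Partition $W_t$ into countably many Borel sets $S$ of diameter at most $\delta$. Split each $S$ into Borel sets of $\nu$-measure $m(S\times\{q\})$, where $q$ runs through the net, and let $\phi=q$ on the corresponding piece. Then $(\mathrm{id},\phi)_\#\nu\in\cD_t'$ is within $\delta$ of $m$, and hence within $3\delta$ of the original law.
\end{proof}

Since $\cP_2(\R^{Td})$ is dense in $\FP_2$, restricting \eqref{eq:bary} to laws on path space does not change its value. Condition \eqref{eq:N} is therefore exactly the condition for that restricted problem to have a solution.

\section{Examples}\label{sec:examples}

\begin{example}[Three lines]\label{ex:three}
We revisit \cite[Example 3.10]{GMWW}. Take $T=2$, $d=1$, $K=3$, equal weights and zero means. The first columns of the $L^k$ are
\[
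v_1=(1,0)^\tp,\qquad v_{2}=(-\tfrac12,\tfrac{\sqrt3}2)^\tp,\qquad v_{3}=(-\tfrac12,-\tfrac{\sqrt3}2)^\tp,
\]
and the second columns vanish. At time one,
\[
\|\bB\xi\|^2=\tfrac16\|\xi\|^2-\tfrac1{18}(\xi^1+\xi^2+\xi^3)^2 .
\]
So a coupling is optimal exactly when $\xi^1+\xi^2+\xi^3=0$. We get $\Sigma_1^\circ=\frac14I_2$, $V^k_1=\R v_k$, $U_1=V_1^1$ and $W_2=\{0\}$. The barycenters are the processes for which $Y$ is $\cF_1^\bY$-measurable and $\langle v_k,Y\rangle\sim\cN(0,\frac14)$ for all $k$.

It is shown in \cite{GMWW} that the value is $\frac12$, while linear Gaussian processes with scalar noise achieve only $\frac59$. However, \eqref{eq:N} holds. So for some Borel function $g$, the process $(Y_1,g(Y_1))$ with $Y_1\sim\cN(0,\frac14)$ and its natural filtration achieves $\frac12$.

Theorem~\ref{thm:monge} gives automorphisms of $(\R,\cN(0,1))$ with $x+\Psi^2(x)+\Psi^3(x)=0$ almost everywhere. This is a Monge solution for the repulsive harmonic cost. Such solutions are known for uniform marginals \cite{DGN}, but they fail to exist for some absolutely continuous marginals \cite{GKR}. So absolute continuity of the noise cannot replace Gaussianity in Theorem~\ref{thm:monge}.
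\end{example}

\begin{example}[Failure of \eqref{eq:N}]
Take $T=2$, $d=1$, $K=2$, equal weights, zero means, and
\[
L^1=\begin{pmatrix}1&0\\2&1\end{pmatrix},\qquad L^2=\begin{pmatrix}1&0\\-2&1\end{pmatrix}.
\]
The first columns have negative inner product, so the only optimal coupling at time one is $\xi^2=-\xi^1$. Then $W_1=V^k_1=\R(0,1)^\tp$ and $U_1=\{0\}$. The unique barycenter is $Y=(0,2\epsilon_1+\epsilon_2)$, with $\epsilon_1$ revealed at time one. Both inputs are nondegenerate and naturally filtered, but they have no barycenter among laws on path space.
\end{example}

\section{Conclusion}
The barycenters of filtered Gaussian processes are determined by one covariance matrix of maximal rank per period: each conditional innovation law must live on its range and match $K$ of its projections. Among Gaussian processes, the freedom left by these constraints reduces the noise dimension to $\min\{(T-t+1)d,\rho(K,d)\}$, and in general no further. Among all processes, it removes the additional noise for every input and yields a naturally filtered barycenter for almost every input.

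\end{document}
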